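\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\numberwithin{thm}{section}

\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\Z{\mathbb{Z}}
\newcommand\Hy{\mathbb{H}^2}
\newcommand\X{\mathcal{X}}
\newcommand\E{\mathcal{E}}
\newcommand\g{\mathfrak{g}}
\newcommand\psl{{\rm PSL}(2,\R)}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Ergodic and wandering sets]
{Ergodic and wandering sets in spaces of representations of non-orientable surfaces}
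\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The representations of a closed non-orientable surface group into $\psl$ form two connected components, and none of these representations is discrete and faithful. We prove that the analogue of Goldman's ergodicity conjecture is nevertheless false. The mapping class group acts properly discontinuously on an open set of holonomies of hyperbolic cone surfaces blown up at their cone points. Conversely, in genus at least $4$, almost every wandering representation is the holonomy of such a surface, so the action on the non-liftable component is conservative. In genus at least $5$, the action is ergodic on the part of each component where some two-sided curve is elliptic.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $M$ be a closed surface of negative Euler characteristic, with mapping class group $\Gamma$, and let $G$ be a semisimple Lie group. Once the connected components of $\Hom(\pi_1(M),G)/G$ are known, one asks whether they are also the indecomposable pieces of the action of $\Gamma$. For $G=\SU(2)$ the action is ergodic, by Goldman \cite{goldman-erg} for orientable surfaces and by Palesi \cite{palesi-erg} for non-orientable surfaces of genus at least $4$.

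From now on $G=\psl$. For orientable $M$, the group $\Gamma$ acts properly on the two components of discrete faithful representations, and Goldman conjectured that it acts ergodically on each of the others \cite{goldman-survey}. In genus at least $3$, March\'e and Wolff \cite{marche-wolff} proved ergodicity on the part of each of these components where some simple closed curve is not hyperbolic. This reduced the conjecture to a question of Bowditch \cite{bowditch} on the existence of such a curve. Recently, Lin \cite{lin} proved the conjecture for Euler class zero in genus at least $3$, and Wan \cite{wan} treated small nonzero Euler classes.

Suppose that $M$ is non-orientable of genus $k\geq 3$. Palesi \cite{palesi} showed that there are two components. They are distinguished by the obstruction $o_2\in\Z/2\Z$ to lifting a representation to $\SL(2,\R)$. Since $G$ preserves the orientation of $\Hy$, no representation is discrete and faithful. The analogue of Goldman's conjecture is therefore that $\Gamma$ acts ergodically on both components, at least for $k\geq 4$. (For $k=3$, the group $\Gamma$ fixes a curve.) We show that this is false, and we identify the geometric structures responsible for all wandering behavior.

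Take an oriented closed hyperbolic surface with cone points. Replace each cone point by its circle of directions, and glue this circle to itself antipodally. We call the resulting non-orientable surface a {\it blown-up cone surface}. It has a holonomy in $G$, which sends the one-sided curve coming from a cone point of angle $\theta$ to a rotation of angle $\theta/2+\pi$.

Let $\X_n$ be the space of conjugacy classes of non-elementary representations with $o_2=n$. It carries a smooth $\Gamma$-invariant measure $\nu$. A {\it curve} will be an isotopy class of simple closed curves bounding neither a disc nor a M\"obius strip. Let $\E_n\subset\X_n$ be the open set where some two-sided curve has elliptic image. A measurable set $W$ is {\it wandering} if $\nu(W\cap\varphi W)=0$ for all but finitely many $\varphi\in\Gamma$. An action is {\it conservative} if all its wandering sets are null.

\begin{thm}\label{thm:main}
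Let $M$ be a closed non-orientable surface of genus $k\geq 4$.
\begin{enumerate}
\item The holonomies of blown-up cone surfaces with all angles less than $2\pi/3$ form a non-empty open subset of $\X_0$, on which $\Gamma$ acts properly discontinuously. They send every two-sided curve to a hyperbolic element. In particular, the action on $\X_0$ is not ergodic.
\item Almost every point of any wandering set is the holonomy of a blown-up cone surface with all angles less than $2\pi$. The action on $\X_1$ is conservative, and has no domain of discontinuity.
\item If $k\geq 5$, then $\E_0$ and $\E_1$ are non-empty and $\Gamma$ acts ergodically on each of them. Moreover, every faithful representation in $\E_n$ has a dense orbit in $\E_n$, and every invariant Radon measure on $\E_n$ carried by faithful representations is a multiple of $\nu$.
\end{enumerate}
\end{thm}

The constant $2\pi/3$ cannot be increased (Remark \ref{rem:sharp}). The theorem falls short of a full ergodic decomposition in one respect: we do not exclude a conservative invariant set of positive measure outside $\E_0\cup\E_1$. In particular we do not prove that $\E_1$ has full measure in $\X_1$.

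The closest precedent for (1) and (2) is Goldman's theorem on the one-holed torus \cite{goldman-torus}, where cone structures also produce wandering domains. Domains of discontinuity for non-orientable surfaces were known in complex character varieties, by Lee \cite{lee} and Maloni--Palesi \cite{maloni-palesi}. Type-preserving real representations of the thrice-punctured projective plane are studied in \cite{mpy}. Our proof of (3) adapts the method of \cite{goldman-erg,marche-wolff,palesi-erg}, and uses the connectedness theorem of \cite{palesi} for surfaces with boundary. Our proof of (2) minimizes energy over Teichm\"uller space, as in \cite{schoen-yau,goldman-wentworth}. The new difficulty is that minimizing sequences pinch one-sided curves, and may do so in a part of the moduli space which has infinite measure.

The plan is the following. Section \ref{section:measure} describes the measure and derives a finiteness property of wandering representations. Section \ref{section:blow} introduces blown-up cone surfaces and proves (1). Section \ref{section:twist} studies twist flows and proves (3). In Section \ref{section:cone} we construct cone structures by minimizing area, and we use them in Section \ref{section:proof} to prove (2).

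\section{The invariant measure}\label{section:measure}

\subsection{Definitions}
In the whole paper $k\geq 4$ and
$$\pi_1(M)=\langle A_1,\dots,A_k \mid A_1^2\cdots A_k^2\rangle .$$
When a representation $\rho$ is given, we often write $c$ for $\rho(c)$ or for a lift of it to $\SL(2,\R)$. Its translation length is denoted by $\ell(c)$.

At a non-elementary representation the relator map $G^k\to G$ is a submersion, and $G$ acts freely and properly on such representations. So $\X=\X_0\sqcup\X_1$ is a manifold of dimension $3k-6$. The measure $\nu$ is the quotient of
$$\delta(A_1^2\cdots A_k^2)\,dA_1\cdots dA_k$$
by Haar measure. It can be computed from any cell decomposition of $M$, and is $\Gamma$-invariant \cite{witten,palesi-erg}.

Let $c$ be a two-sided curve and $T_c$ its Dehn twist. Twisting along $c$ by the centralizer of $\rho(c)$ defines a circle action on the open set $U_c\subset\X$ where $c$ is elliptic. On each circle, $T_c$ acts by the rotation angle of $\rho(c)$.

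\subsection{Faithful representations}
Solvable subgroups of $\pi_1(M)$ are cyclic. Hence, under a faithful representation, two non-commuting elements have no common eigenline.

\begin{lemma}\label{lem:growth}
Let $\rho$ be faithful, let $d$ be a non-elliptic two-sided curve, and let $y$ be a loop which cannot be homotoped off $d$. Then $|\tr (T_d^m y)|\to\infty$ as $|m|\to\infty$.
\end{lemma}

\begin{proof}
The loop $T_d^my$ is conjugate to $d_1^{\,m}\cdots d_r^{\,m}y$, where the $d_i$ generate the stabilizers of the lifts of $d$ crossed by one period of a lift of $y$. Consecutive terms of $d_1,\dots,d_r,yd_1y^{-1}$ do not commute. The norm of $d_i^{\,m}$ tends to infinity. As $m\to\pm\infty$, the normalized matrix converges up to sign to a matrix $P_i$ of rank one, whose kernel and image are eigenlines of $d_i$. Therefore $\tr(P_1\cdots P_r\,y)\neq0$.
\end{proof}

\begin{lemma}\label{lem:faithful}
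Almost every representation is faithful and has no parabolic two-sided curve. Every representation with $\tr (A_k)\neq0$ is a limit of faithful ones.
\end{lemma}

\begin{proof}
Put $B=A_1^2\cdots A_{k-1}^2$. If $o_2=n$, then $A_k^2=(-1)^nB^{-1}$. If moreover $\tr (A_k)\neq 0$, then $A_k$ is proportional to $I+(-1)^nB^{-1}$. By \cite[Proposition 2.1]{palesi}, these representations form the graph of a rational map over an open subset of $G^{k-1}$. Induction on $j$ now shows that the representation space in genus $j$ has dimension at most $\max(3j-3,2j)$. So the locus $\tr (A_k)=0$ has dimension at most $\max(3k-4,2k)<3k-3$, and is null.

For the statements on faithfulness, it is thus enough to find one faithful representation into ${\rm PSL}(2,\C)$ for each $n$. Cut $M$ along the boundary of a one-holed torus. Choose faithful representations of the two free groups into $\SL(2,\C)$, with boundary traces $\tau$ and $(-1)^n\tau$, where $\tau$ is transcendental. They are obtained by applying field automorphisms to generic representations. Glue them projectively, with a complex twist parameter. By the argument of Lemma \ref{lem:growth}, every element not conjugate into a factor has non-constant trace. So a generic twist is faithful.

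Finally, suppose that a two-sided curve is parabolic on a set of positive measure in $\X_n$. By the rational parametrization, all the curves in its $\Gamma$-orbit then have trace $\pm2$ on all of $\X_n$. This contradicts Lemma \ref{lem:growth}.
\end{proof}

\subsection{Pants coordinates}
A {\it pants decomposition} is a system $P$ of disjoint curves, one-sided or two-sided, which cuts $M$ into three-holed spheres. Consider faithful representations for which the two-sided curves of $P$ are hyperbolic. Up to finitely many choices, they are determined by the lengths $\ell_i$ and twists $\tau_i$ of these curves, and the traces $t_j$ of the one-sided curves of $P$. In these coordinates
\begin{equation}\label{eq:measure}
\nu=\mathrm{const}\cdot\prod_i d\ell_i\,d\tau_i\prod_j\frac{dt_j}{|t_j|}.
\end{equation}

This is the gluing computation of \cite{witten,stanford-witten}, which we recall. Each three-holed sphere contributes Haar measure on $G^2$ modulo conjugation, and this is Lebesgue measure in the three boundary traces. By Weyl's formula, Haar measure on $G$ has density $\sqrt{|x^2-4|}$ in the trace $x$, relative to the invariant measure on conjugacy classes. Hence gluing two boundaries of traces $x,x'$ contributes $\delta(x-x')\,d\tau/\sqrt{x^2-4}$, which leaves a multiple of $d\ell\,d\tau$. By the same formula, the image of Haar measure under $a\mapsto a^2$ has density proportional to $t^{-2}$, where $t=\tr (a)$. As the boundary trace is $t^2-2$, this leaves a multiple of $dt/|t|$.

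\begin{definition}
A representation is {\it tame} if the following hold.
\begin{enumerate}[(T1)]
\item It is faithful, every two-sided curve is hyperbolic, and no curve is parabolic.
\item The rotation angles of any system of disjoint elliptic one-sided curves, together with $\pi$, are linearly independent over $\mathbb{Q}$.
\item For every $L$, only finitely many pants decompositions have all their absolute traces in $[1/L,L]$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:tame}
Almost every point of a wandering set $W$ is tame.
\end{proposition}

\begin{proof}
The set $U_c$ is exhausted by compact sets invariant under $T_c$. By Poincar\'e recurrence, $W\cap U_c$ is null. Then (T1) and (T2) follow from Lemma \ref{lem:faithful} and \eqref{eq:measure}.

Fix $P$ and $L$. Let $S$ be the set where the two-sided curves of $P$ are hyperbolic, all absolute traces of $P$ lie in $[1/L,L]$, and $0\leq\tau_i\leq\ell_i$. By \eqref{eq:measure} it has finite measure. The translates of $W$ overlap with bounded multiplicity, so
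$$\int_W\#\{\varphi\in\Gamma\mid\varphi\rho\in S\}\,d\nu(\rho)=\sum_{\varphi}\nu(S\cap\varphi W)<\infty .$$
The integrand bounds the number of decompositions in the orbit of $P$ which occur in (T3). There are finitely many such orbits.
\end{proof}

\section{Blown-up cone surfaces}\label{section:blow}

\subsection{The holonomy}
Let $\Sigma$ be a closed oriented hyperbolic surface of genus $g$, with $m\geq1$ cone points of angles $\theta_i\in(0,2\pi)$. Its blow-up is non-orientable of genus $2g+m$. Suppose that $2g+m=k$ and identify the blow-up with $M$. We call the one-sided curves coming from the cone points the {\it cores}.

Extend polar coordinates at a cone point of angle $\theta$ to negative radii. A neighborhood of the core is then the quotient of the strip $\{(r,\phi)\mid |r|<\epsilon\}$ by
\begin{equation}\label{eq:glide}
(r,\phi)\longmapsto(-r,\phi+\theta/2).
\end{equation}
We map this strip to $\Hy$ by $(r,\phi)\mapsto\exp_o(re^{i\phi})$. On each side of $\{r=0\}$ this map is an oriented isometric chart of $\Sigma$. Continuation of the charts gives a developing map $\widetilde M\to\Hy$ and a holonomy $\rho:\pi_1(M)\to G$. The core acts by the rotation of angle $\theta/2+\pi$. This fact and the holonomy of $\Sigma$ determine $\rho$.

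\begin{lemma}\label{lem:lift}
The holonomy of a blown-up cone surface has $o_2=0$.
\end{lemma}

\begin{proof}
Lift the loop around the $i$-th cone point to $\SL(2,\R)$ by following the rotations of angles from $0$ to $\theta_i$. With these lifts, the relator of the punctured surface is sent to $(-1)^{2-2g-m}I$. Indeed the exponent is the relative Euler number of the unit tangent bundle, with respect to the radial vector fields. The square of a core is the lift of angle $\theta_i+2\pi$, which has the opposite sign. So the relator of $M$ is sent to $(-1)^{2-2g}I=I$.
\end{proof}

\subsection{A domain of discontinuity}
We use the following facts about cone surfaces with angles less than $\pi$ \cite{dryden-parlier,twz}. Essential simple closed curves, and essential simple arcs between cone points, have geodesic representatives whose interiors avoid the cone points. The marked surfaces are parametrized by their angles and Fenchel--Nielsen coordinates. The open discs around the cone points with radii $R_i$ given by
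$$\cosh R_i=1/\sin(\theta_i/2)$$
are embedded and disjoint.

\begin{proposition}\label{prop:hyp}
Suppose that all $\theta_i<2\pi/3$. Then every curve other than a core is hyperbolic. For a compact family of such marked surfaces and any $L$, only finitely many curves satisfy $\ell(c)\leq L$ for some member of the family.
\end{proposition}

\begin{proof}
Put $c$ in minimal position with the cores. If it misses them, it is a closed geodesic of $\Sigma$ of length $\ell(c)$. Otherwise it is a union of disjoint essential arcs. We straighten these to geodesic segments $s_1,\dots,s_r$ between cone points, joined by paths inside the cores. The result is a limit of simple representatives of $c$.

Consider one passage through a core, in the strip above. The path arrives along a ray $\{\phi=\phi_0,\ r>0\}$ and leaves along a ray $\{\phi=\phi_1,\ r<0\}$. Its image under \eqref{eq:glide} has its upper ray at $\phi_1+\theta/2$ and its lower ray at $\phi_0+\theta/2$. The two paths do not cross, so
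$$|\phi_1-\phi_0|\leq\theta/2 .$$
Thus $c$ develops to a $\rho(c)$-invariant broken geodesic, which turns by an angle $\psi=|\phi_1-\phi_0|\leq\theta/2$ at this vertex.

Draw the perpendiculars to the incoming and outgoing segments at distance $R$ from the vertex. We have
$$\cosh R\,\cos(\psi/2)\geq\frac{\cos(\theta/4)}{\sin(\theta/2)}=\frac1{2\sin(\theta/4)}>1 .$$
By the trigonometry of Lambert quadrilaterals, the two lines are disjoint, at a distance $D$ with $\cosh(D/2)=\cosh R\cos(\psi/2)$. A segment joining the $i$-th and $j$-th cone points has length at least $R_i+R_j$. So the half-planes lying ahead of all these perpendiculars are nested. It follows that $\rho(c)$ is hyperbolic, with
$$\ell(c)\geq\kappa\sum_j \mathrm{length}(s_j),$$
where $\kappa>0$ depends continuously on the angles.

A bound on $\ell(c)$ leaves finitely many sequences of segments, and finitely many paths in the cores for each of them. This is uniform on compact families.
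\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} (1)]
Fix the system of cores and the orientation of its complement. The cone surfaces with angles less than $2\pi/3$ form a non-empty manifold of dimension $6g-6+3m=3k-6$. The holonomy determines the angles and the lengths of simple closed geodesics, hence the marked surface. By invariance of domain and Lemma \ref{lem:lift}, it embeds this manifold as an open subset of $\X_0$.

Let $\mathcal D$ be the union of these open sets, and let $K\subset\mathcal D$ be compact. Choose a finite system of curves with finite stabilizer in $\Gamma$. By Proposition \ref{prop:hyp}, the mapping classes $\varphi$ with $\varphi K\cap K\neq\emptyset$ send this system into a fixed finite set of curves. There are only finitely many such $\varphi$.
\end{proof}

\begin{remark}\label{rem:sharp}
Let $a,b$ be the cores of two cone points of the same angle $\theta$, joined by a simple arc of length $d$. The two-sided curve $ab$ satisfies
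$$|\tr(ab)|=2\left|1-2\cos^2(\theta/4)\cosh^2(d/2)\right| .$$
When the geodesic around the arc is pinched, $\cosh(d/2)$ tends to $1/\sin(\theta/2)$. If $2\pi/3<\theta<\pi$, the holonomy therefore enters $\E_0$.
\end{remark}

\section{Twist flows}\label{section:twist}

In this section $k\geq5$. We call {\it leaves} the orbits of the pseudogroup generated by the circle actions on all the sets $U_c$. By Sussmann's theorem \cite{sussmann}, a leaf is an immersed submanifold. Its tangent space $D_\rho$ at $\rho$ is spanned by the images, under the pseudogroup, of the generators of these actions.

A {\it handle curve} is a two-sided curve which meets another two-sided curve exactly once. Equivalently, it is two-sided and has odd intersection number with some two-sided loop.

\subsection{Open leaves}
Let $\widehat M$ be the orientation cover, $\varepsilon$ the orientation character and $\g$ the Lie algebra of $G$. In the splitting
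$$H^1(\widehat M,\g)=H^1(M,\g)\oplus H^1(M,\g\otimes\varepsilon),$$
the first summand is $T_\rho\X$. Goldman's symplectic form identifies the second one with its dual.

Let $d$ be a two-sided curve with lifts $d',d''$. Put $f_d=\tr (d')-\tr (d'')$, with local choices of signs such that $f_d$ vanishes on $\X$. Its Hamiltonian field $\xi_d$ is tangent to $\X$. On $U_d$ it is a multiple of the generator of the circle action \cite{goldman-flows}. A class $u\in H^1(M,\g\otimes\varepsilon)$ annihilates $\xi_d$ if and only if the derivative of $\tr (d')$ along $u$ is zero.

\begin{lemma}\label{lem:once}
Suppose that $a$ and $d$ are two-sided, meet once, and that $\rho(a)$ is elliptic. Then $\tr (d)$ vanishes somewhere on the circle of $a$ through $\rho$, and $\xi_d\in D_\rho$.
\end{lemma}

\begin{proof}
The circle action of $a$ extends to a symplectic action $\Phi_t$ on representations of $\pi_1(\widehat M)$, by twisting along both lifts of $a$. Each lift of $d$ gets multiplied by one rotation matrix. So its trace is a linear combination of $\cos t$ and $\sin t$. This proves the first assertion. It also shows that $\Phi_t^*\xi_d=\cos t\,\xi_d+\sin t\,\xi'$ for some field $\xi'$. For $t$ in an open interval, $d$ is elliptic at $\Phi_t(\rho)$, and this vector lies in $D_\rho$. Hence so does $\xi_d$.
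\end{proof}

Write $M=T\cup M'$, where $T$ is a one-holed torus and $M'$ has genus $k-2\geq3$. Put the base point on the common boundary. Let $a,b$ be simple generators of $\pi_1(T)$, and let $K=[a,b]$. Let $V_n\subset\X_n$ be the open set where $\rho(a)$ is elliptic, $\rho(K)\neq 1$, and $\rho(\pi_1(M'))$ preserves no geodesic.

\begin{proposition}\label{prop:leaf}
The set $V_n$ is contained in a single leaf $O_n$. This leaf is open, and does not depend on $T$, $a$ or $b$.
\end{proposition}

\begin{proof}
We first show that $V_n$ is connected. On $V_n$ we have $\tr (K)>2$. If $K=\diag(\lambda,\lambda^{-1})$, the elliptic elements $a$ such that $a^{-1}K$ is conjugate to $a^{-1}$ are
$$\pm\begin{pmatrix}\lambda s&q\\ r&s\end{pmatrix},\qquad |s|(1+\lambda)<2,\quad q>0,\quad qr=\lambda s^2-1 .$$
For each of them the possible $b$ form a circle. So the pairs $(a,b)$ form a bundle with connected fibers over the set of hyperbolic $K$. By \cite[Theorem 3.2]{palesi}, the representations of $\pi_1(M')$ with hyperbolic boundary and given relative class $o_2$ form a connected open subset of $G^{k-2}$. Those preserving a geodesic have codimension at least $2k-6\geq4$. Thus $V_n$ is connected.

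We next show that $D_\rho=T_\rho\X$ on $V_n$. Moving along the circle of $a$, we may assume that $b$ is elliptic. We may also assume that $\tr (b)\neq0$, because $\tr(b)$ is not identically zero on this circle. Let $u$ be a cocycle with values in $\g\otimes\varepsilon$ which annihilates $D_\rho$. By Lemma \ref{lem:once}, the traces of $a$, $b$ and $ab$ have zero derivative along $u$. After adding a coboundary, $u$ vanishes on $\pi_1(T)$.

Let $e\in\pi_1(M')$ be a simple loop which is a handle curve of $M'$. There is a two-sided curve $d$ meeting each of $a$ and $e$ once. The circle action of $a$ makes $d$ elliptic and preserves $\xi_e$. So $\xi_e\in D_\rho$ by Lemma \ref{lem:once}, and the matrix $Z=u(e)\rho(e)$ has trace zero.

For one of the choices $w=b^{\pm1}$, all the loops $eK^jwK^{-j}$ are simple, two-sided, and meet $a$ once. Therefore
$$\tr(ZK^jwK^{-j})=0\qquad\text{for all } j\in\Z .$$
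Diagonalize $K$. The off-diagonal entries of the elliptic matrix $w$ are nonzero, so $Z$ is diagonal. Since $\tr(Kb)=\tr (b)\neq0$, the two diagonal entries of $w$ are different. Then $\tr (Z)=\tr(Zw)=0$ gives $Z=0$, that is $u(e)=0$.

These loops $e$ generate the orientation subgroup of $\pi_1(M')$. Indeed, let $x_1,\dots,x_{k-2}$ be standard one-sided generators. The loops $x_ix_{i+1}$ and $x_1^2x_2x_3$ are of the required kind. So the group they generate contains $x_1^2$. It is invariant under homeomorphisms fixing the boundary, so it contains every $x_i^2$. The elements $x_i^2$ and $x_ix_{i+1}$ generate the orientation subgroup.

Thus $u$ vanishes on this subgroup, and $u(x_1)$ is centralized by its image, which contains $K$. If $u(x_1)\neq 0$, then $\rho(\pi_1(M'))$ preserves the axis of $K$. Hence $u=0$. Every leaf meeting $V_n$ is therefore open, and there is only one.

Finally, consider two choices of $(T,a,b)$. Both values of $o_2$ occur for representations into $\SO(2)$. Handle curves and $A_k$ have infinite order in $H_1(M,\Z)$, so a generic such representation sends them to rotations of infinite order. By Lemma \ref{lem:faithful} it has faithful neighbors, and these belong to both sets $V_n$.
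\end{proof}

\subsection{Reduction to handle curves}

\begin{lemma}\label{lem:handle}
Every faithful $\rho\in\E_n$ belongs to $O_n$.
\end{lemma}

\begin{proof}
If a handle curve is elliptic, this follows from Proposition \ref{prop:leaf}. Assume that none is. Let $c$ be an elliptic two-sided curve, non-separating if possible. By analyticity, all but countably many points of the circle of $c$ are faithful. It suffices to make a handle curve elliptic on this circle.

We choose subsurfaces $M_1,M_2$ on the two sides of $c$. If $c$ separates, they are its complementary components, with $\chi(M_1)\leq-2$. Otherwise $M\setminus c$ is orientable of genus at least $2$, and we cut it into two subsurfaces of positive genus, each containing one side of $c$.

Let $z$ be a handle curve of $M_1$. Let $y$ and $d$ be curves in $M_1$ which bound three-holed spheres with $c$ and with the two sides of $z$ respectively. They are handle curves and they intersect essentially. Let $d'$ be a non-separating two-sided curve in $M_2$. Choose a three-holed sphere in $M_2$ with boundary $c,h,h'$, such that $h$ or $h'$ intersects $d'$ essentially. By our choice of $c$, neither $d$ nor $d'$ is elliptic. We normalize the loops so that $yz=c=(hh')^{-1}$. Then $yh$ and $zh$ are handle curves.

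Now replace these loops by their images under $T_d^mT_{d'}^m$. By Lemma \ref{lem:growth}, $|\tr (y)|$ and $\max(|\tr (h)|,|\tr (h')|)$ tend to infinity with $m$, while $\tr (z)$ is constant. Work in $\SU(1,1)$, and write $(u_x,v_x)$ for the first row of $x$. We may assume that $(u_c,v_c)=(e^{i\psi},0)$, with $\psi\notin\pi\Z$. Then $u_z=\overline{u_y}\,e^{i\psi}$, and $|u_y|$, $|u_z|$, $|u_h|$ tend to infinity. Modulo $\pi$, we get $\arg u_z\to\pi/2$ and $\arg u_y\to\psi+\pi/2$.

So along a subsequence, for one choice of $x\in\{y,z\}$, the argument of $u_xu_h$ stays away from $\pi\Z$. On the circle of $c$, the trace of $xh$ is
$$2\,\mathrm{Re}(u_xu_h)+2|v_x||v_h|\cos t .$$
Since $|v|^2=|u|^2-1$, it has a zero when $m$ is large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} (3)]
We have seen that $V_n\subset\E_n$ is non-empty. At a faithful point of $U_c$, the twist $T_c$ acts by an irrational rotation.

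Let $\mu$ be an invariant Radon measure on $\E_n$ carried by faithful representations. Averaging a compactly supported continuous function on $U_c$ over the powers of $T_c$ shows that $\mu$ is invariant under the circle action. This applies also to $\nu$. So the distribution $\mu/\nu$ on the connected open set $O_n$ is annihilated by vector fields which span the tangent space everywhere. It is therefore constant. By Lemma \ref{lem:handle}, $\mu$ is a multiple of $\nu$. Taking for $\mu$ the restriction of $\nu$ to an invariant set gives ergodicity.

Let $\rho\in\E_n$ be faithful, and let $F$ be the closure of the set of faithful points of $\overline{\Gamma\rho}$. If such a point lies in $U_c$, its circle lies in $\overline{\Gamma\rho}$, and faithful points are dense in that circle. So $F$ is invariant under all the circle actions. Hence it contains $O_n$, which is dense in $\E_n$.
\end{proof}

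\section{Cone structures}\label{section:cone}

In this section and the next one, $\rho$ is a fixed tame representation.

\subsection{Area}
An {\it elliptic system} is a set $\gamma$, possibly empty, of disjoint elliptic one-sided curves. A {\it $\gamma$-map} is a piecewise smooth equivariant map $\widetilde M\to\Hy$ which is constant on each lift of each curve of $\gamma$. Its area is the integral over $M$ of the absolute value of its Jacobian. Let $A(\gamma)$ be the infimum of these areas. It does not decrease when $\gamma$ is enlarged. If $M\setminus\gamma$ is oriented, all $\gamma$-maps have the same signed area, because geodesic homotopy preserves $\gamma$-maps.

We will often use the following estimate. Let a path of length $L$ join a point $x$ to $gx$. If $g$ is elliptic, the geodesic cone from its fixed point over the path has area at most $L$. If $g$ is hyperbolic, the same holds for the strip swept out by the perpendiculars to its axis. These bounds follow from $\cosh r-1\leq\sinh r\leq\cosh r$.

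Let $\mathcal T(\gamma)$ be the Teichm\"uller space of $M\setminus\gamma$, with punctures at the ends. For $X\in\mathcal T(\gamma)$, let $E(X)$ be the least energy $\frac12\int|df|^2$ of an equivariant map. It is continuous in $X$. It is attained by a harmonic map, since the holonomy has no fixed point at infinity \cite{korevaar-schoen}. Energy is at least area, and
\begin{equation}\label{eq:energy}
\inf_{X\in\mathcal T(\gamma)}E(X)=A(\gamma).
\end{equation}
Indeed, a map of finite energy sends some loops around the punctures to arbitrarily short paths, which can be coned off. Conversely, make a $\gamma$-map $f$ constant near $\gamma$, and use the metrics $f^*g_{\Hy}+\epsilon g_0$, where $g_0$ is smooth on the surface with $\gamma$ collapsed.

By the length-area inequality, an annulus of modulus $\mu$ contains a core loop whose image has length at most $\sqrt{2E/\mu}$. Every $X$ has a pants decomposition of bounded hyperbolic length, which contains all sufficiently short geodesics (see \cite{buser}; the arguments apply to non-orientable surfaces). Together with $\gamma$, we call it a {\it Bers decomposition}. By the collar lemma, its traces under $\rho$ are bounded in terms of $E(X)$.

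\subsection{Existence}
A {\it cone structure on $\gamma$} is an oriented hyperbolic metric on $M\setminus\gamma$ with holonomy $\rho$, whose ends are cone points of angles $\theta_i\in(0,2\pi)$. Its area is
\begin{equation}\label{eq:GB}
2\pi(k-2)-\sum_i\theta_i .
\end{equation}
The angle at a curve of $\gamma$ depends only on the orientation near that curve. Reversing this orientation replaces $\theta$ by $2\pi-\theta$.

\begin{proposition}\label{prop:exist}
Let $\gamma$ be an elliptic system.
\begin{enumerate}[(i)]
\item If $M\setminus\gamma$ is non-orientable, there are elliptic systems $\gamma\cup a$, with $a\notin\gamma$, such that $A(\gamma\cup a)$ is arbitrarily close to $A(\gamma)$.
\item If $M\setminus\gamma$ is orientable, there is a cone structure on $\gamma$, of area $A(\gamma)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take $X_n$ with $E(X_n)\to A(\gamma)$, with harmonic maps $f_n$ and Bers decompositions $P_n$. The difference between the energy and the area of $f_n$ tends to zero.

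Suppose first that, along a subsequence, $P_n$ contains an elliptic curve $a_n\notin\gamma$. It is one-sided, so we are in case (i). We claim that $a_n$ has a M\"obius neighborhood whose boundary has image of length $o(1)$. If the hyperbolic length of $a_n$ tends to zero, this is the length-area inequality. Otherwise the collars of $a_n$ converge along a subsequence. After composition with elements of $G$, the maps $f_n$ then converge smoothly on the lifted collars to a weakly conformal harmonic map, which is holomorphic or antiholomorphic. It intertwines an orientation reversing deck transformation with an element of $G$, so it is constant. This proves the claim. Coning off the short loop gives $A(\gamma\cup a_n)\to A(\gamma)$.

In the remaining case, (T3) allows us to assume that $P_n$ is constant. Its curves outside $\gamma$ are hyperbolic, so their lengths in $X_n$ are bounded below. Their twist parameters are bounded. Otherwise, unbounded powers of a Dehn twist would send a fixed transverse curve to curves of bounded trace, against Lemma \ref{lem:growth}. So a subsequence of $X_n$ converges to a minimum $X$ of $E$.

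The harmonic map $f$ at $X$ is weakly conformal. It is not constant, because $M\setminus\gamma$ contains a two-sided curve. Thus $M\setminus\gamma$ is orientable, and (i) is proved. For a suitable orientation $f$ is holomorphic. Near a puncture it has the form $z^\alpha$, with $\alpha>0$ not an integer, in a local coordinate and in the disc model of $\Hy$. Near a branch point it has the same form with $\alpha\geq2$ an integer. To prove (ii), we must exclude every point with $\alpha>1$.

The argument above shows that the set of minima of $E$ is compact. Choose $X$ in this set with maximal norm in a holomorphic embedding $\mathcal T(\gamma)\subset\C^N$. If some $\alpha>1$, we move a branch point, as in \cite{tan}. Near $z=0$ replace $f$ by
$$f_s(z)=z^\alpha+s\,\beta(z)\,z^{\alpha-1},$$
where $\beta$ is a cut-off function equal to $1$ near $0$ and $s\in\C$ is small. The Beltrami coefficient of $f_s$ depends holomorphically on $s$. So $f_s$ is holomorphic for a holomorphic family $X_s\in\mathcal T(\gamma)$. Its signed area is constant, so every $X_s$ is a minimum. By the maximum principle, $X_s=X$.

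An equivariant holomorphic map on $X$ is unique, since the distance between two of them is subharmonic and tends to zero at the punctures. (There are punctures, as $M$ is non-orientable.) So all the $f_s$ have the same countable set of critical values. But $f_s$ has a critical value of modulus $\mathrm{const}\cdot|s|^\alpha$, a contradiction.
\end{proof}

\subsection{Folded points}
Consider a cone structure on $\gamma$ and a curve $a\in\gamma$ of angle $\theta$. Then $\rho(a)$ is a rotation of angle $\theta/2+\pi$ or $\theta/2$. We call the cone point {\it straight} in the first case and {\it folded} in the second. Accordingly,
\begin{equation}\label{eq:trace}
|\tr (a)|=2\sin\frac\theta4\qquad\text{or}\qquad|\tr (a)|=2\sin\frac{2\pi-\theta}4 .
\end{equation}
If all cone points are straight, $\rho$ is the holonomy of a blown-up cone surface.

At a folded point we can remove an embedded round disc and glue its boundary antipodally. The developing map respects this gluing. We obtain a $(\gamma\setminus a)$-map, and the area has decreased by the area of the disc. We need to understand the case where this gain is small.

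\begin{lemma}\label{lem:klein}
There is no sequence of one-holed Klein bottles in $M$, with one-sided generators $a,b$ and boundary $\delta=a^2b^2$, such that:
\begin{itemize}
\item $a$ and $b$ are elliptic, and both move some point of $\Hy$ by $o(1)$;
\item $\delta$ has image of length $o(1)$ under equivariant maps of bounded area.
\end{itemize}
\end{lemma}

\begin{proof}
Insert along $\delta$ a cylinder whose modulus is the inverse of this length. As in the proof of \eqref{eq:energy}, we get conformal structures of bounded energy in which $\delta$ is short. A Bers decomposition then provides a three-holed sphere outside the Klein bottle, with boundary $\delta,h,(\delta h)^{-1}$ and bounded traces.

The curve $e=ab$ is two-sided, hence hyperbolic. It almost fixes a point, so it tends to the identity after conjugation. So does $e'=aea^{-1}$, and $\delta=e'e$. Choose signs such that $e\to I$. Then $\tr (\delta)>2$, and
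\begin{equation}\label{eq:fricke}
\tr(\delta)-2=\tr (a)\tr (b)\tr (e)-\tr (a)^2-\tr (b)^2 .
\end{equation}
Hence $0<\tr(a)\tr(b)<4$, and $\tr(\delta)+2<4\tr (e)-4\leq\tr (e)^2$.

Now conjugate so that
$$\delta=\begin{pmatrix}\lambda&0\\0&\lambda^{-1}\end{pmatrix},\qquad
e=\begin{pmatrix}p&q\\r&s\end{pmatrix},\qquad
h=\begin{pmatrix}p'&q'\\r'&s'\end{pmatrix},$$
with $\epsilon=\log\lambda>0$ tending to $0$. The equality $\tr (e)=\tr (e')$ gives $p=\lambda s$. So $p$ and $s$ tend to $1$, and
$$qr=\frac{\tr (e)^2}{\tr(\delta)+2}-1$$
is positive and tends to $0$. Since $\tr (h)$ and $\tr(\delta h)$ are bounded, $p'$ and $s'$ are $O(1/\epsilon)$ and $C=pp'+ss'$ is bounded. By faithfulness $q'r'\neq0$. For real $t$, put
$$F(t)=\tr(e\,\delta^th\delta^{-t})=C+qr'\lambda^{-2t}+rq'\lambda^{2t}.$$
Replacing $e$ by $e'$ translates $t$ and changes the sign of both exponential terms. For integer $t$, both functions are traces of two-sided curves.

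One of the two functions has a real zero. This is clear if $q'r'<0$. If $q'r'>0$, then $|\tr (h)|>2$ and $p',s'$ are bounded. In that case $C=\tr (h)+o(1)$ and $qrq'r'\to0$, so the function whose exponential terms have the sign opposite to $C$ vanishes somewhere.

At the zero, the two exponential terms have bounded sum, and their product is $o(\epsilon^{-2})$. So each is $o(1/\epsilon)$, and the function is $o(1)$ at the nearest integer. This gives an elliptic two-sided curve, against (T1).
\end{proof}

Fix an elliptic system $\gamma_0$. A {\it minimizing sequence} is a sequence of cone structures on systems $\gamma\supset\gamma_0$ whose areas tend to $A(\gamma_0)$. The cone points of $\gamma\setminus\gamma_0$ are called {\it free}. We omit the index of the sequence, and pass to subsequences when needed.

\begin{lemma}\label{lem:folded}
Let $q$ be a free folded point in a minimizing sequence. Then its angle tends to $2\pi$. There is a simple geodesic loop at $q$ whose length tends to $0$ and whose two angles tend to $\pi$.
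\end{lemma}

\begin{proof}
Let $a$ be the corresponding curve and $\theta$ the angle. Let $r$ be the radius of the largest embedded open disc around $q$ containing no other cone point. Removing the disc gives a $\gamma_0$-map, so $\theta(\cosh r-1)\to0$. Hence the circumference $\theta\sinh r$ tends to $0$. As $q$ is folded, $a$ moves the points of the developed boundary circle by $o(1)$.

Suppose that this circle contains another cone point, with curve $b$. Then $a$ and $b$ contradict Lemma \ref{lem:klein}. So the disc touches itself at a point $x$, the midpoint of a geodesic loop of length $2r$. The circle splits into two simple loops $c,c'$ at $x$, with $cc'=a^2$. They are homotopically non-trivial, since there is no geodesic monogon.

Conjugate so that the developed point $x$ is fixed along the sequence. Then $c$ converges to a rotation about $x$. If this rotation is non-trivial, $c$ is elliptic, so it bounds a M\"obius strip. The core $b$ of this strip belongs to $\gamma\setminus a$, and its fixed point tends to $x$. Again $a$ and $b$ contradict Lemma \ref{lem:klein}, with $\delta=c'$. Thus $c\to1$, and likewise $c'\to1$.

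The point $x$ is the midpoint of the segment joining $q$ to its image under $c^{\pm1}$. As $c\to1$, this forces $r\to0$. Both angles of the loop then tend to $\pi$ modulo $2\pi$. They are positive with sum $\theta<2\pi$, so they tend to $\pi$.
\end{proof}

\section{Wandering sets}\label{section:proof}

\subsection{Removing folded points}

\begin{proposition}\label{prop:straight}
For every elliptic system $\gamma_0$, there is a minimizing sequence all of whose free points are straight.
\end{proposition}

\begin{proof}
We argue by decreasing induction on the number of curves of $\gamma_0$. If $M\setminus\gamma_0$ is orientable, Proposition \ref{prop:exist} (ii) gives the result. Suppose that it is not, and that the statement fails for $\gamma_0$ but holds for all larger systems. Minimizing sequences exist, by repeated use of Proposition \ref{prop:exist}.

\medskip
{\it Step 1: there is exactly one free folded point.}
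Let $a$ be any free curve in a minimizing sequence. Then $A(\gamma_0\cup a)\to A(\gamma_0)$. The induction hypothesis, applied to the systems $\gamma_0\cup a$, gives a minimizing sequence whose only possible free folded point is $a$. By assumption $a$ is eventually folded in this sequence. So $\tr (a)\to0$, by Lemma \ref{lem:folded} and \eqref{eq:trace}.

Thus, in every minimizing sequence, the angles of free points tend to $0$ at straight points and to $2\pi$ at folded points. If there are $N$ free folded points, \eqref{eq:GB} gives
$$A(\gamma_0)=2\pi(k-2-N)-\sum_{\gamma_0}\theta_i .$$
By (T2), this equation determines $N$ and the orientation near each curve of $\gamma_0$. We have just found a sequence with $N=1$. So eventually every minimizing sequence has exactly one free folded point $q$, and all of them induce the same orientations near $\gamma_0$. Moreover $A(\gamma_0)>0$, by (T2) and because $k\geq4$. Since every area is at least $A(\gamma_0)$, we obtain
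\begin{equation}\label{eq:key}
2\pi-\theta_q\ \geq\sum_{p\text{ free and straight}}\theta_p .
\end{equation}

\medskip
{\it Step 2: the short loop at $q$ surrounds a single cone point.}
Choose a minimizing sequence with the largest possible number of cone points. Let $a$ be the curve of $q$. Let $R\subset M$ be a thin neighborhood of the union of $a$ and the loop of Lemma \ref{lem:folded}. It is a two-holed projective plane, with boundary loops $c,c'$ such that $cc'=a^2$. It contains exactly one other one-sided curve, $a'=a^{-1}c$.

Seen from $q$, the elements $c,c'$ tend to the identity, and $a,a'$ tend to the half-turn about $q$. So $\gamma'=(\gamma\setminus a)\cup a'$ is an elliptic system. Cut $R\setminus a'$ into a disc along arcs with images of length $o(1)$, and fill in this disc. We get a $\gamma'$-map which equals the developing map outside $R$ and has area $o(1)$ on $R$. Hence $A(\gamma')\to A(\gamma_0)$. By Proposition \ref{prop:exist} and maximality, $M\setminus\gamma'$ is orientable, and the cone structures on $\gamma'$ form a minimizing sequence.

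We have $[a]+[a']=[c]$ in $H_1(R,\Z/2\Z)$. Therefore:
\begin{quote}
$(*)$ orientations of $R\setminus a$ and $R\setminus a'$ which agree near one boundary component of $R$ disagree near the other.
\end{quote}
It follows that $M\setminus R$ has two components. The orientations of the two cone structures agree on one of them, $M_1$, and disagree on the other, $M_2$. The signed area of our $\gamma'$-map is $\mathrm{area}(M_1)-\mathrm{area}(M_2)+o(1)$. It equals the area of the cone structure on $\gamma'$, which is $\mathrm{area}(M_1)+\mathrm{area}(M_2)+o(1)$. So $\mathrm{area}(M_2)\to0$.

By Step 1, $M_2$ contains no curve of $\gamma_0$, and the angles of its cone points in the first structure tend to $0$. The Gauss--Bonnet formula gives $\mathrm{area}(M_2)=-2\pi\chi(M_2)+o(1)$. Thus $\chi(M_2)=0$, and $M_2$ is a M\"obius strip. In other words, the loop bounds a cone whose tip is a free straight point $p$. Let $b$ be the curve of $p$, and $d$ the distance from $p$ to $q$ in this cone. If $L$ is the length of the loop, then $\sinh(L/2)=\sinh d\,\sin(\theta_p/2)$. Hence
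\begin{equation}\label{eq:small}
\tr (b)\cosh d\longrightarrow0 .
\end{equation}

\medskip
{\it Step 3: a contradiction in a Klein bottle.}
The surface $B=R\cup M_2$ is a one-holed Klein bottle, with generators $a,b$ and boundary $\delta=a^2b^2$. Put $e=ab$, with signs such that $\tr (e)=2\cosh\lambda$ and $\lambda>0$. As $e$ moves $p$ by at most $2d$, we have $\lambda\leq d$.

The one-sided curves of $B$ are the $a_j=e^jb^{-1}$, for $j\in\Z$. Two consecutive ones are disjoint, and cut $B$ into a three-holed sphere. Their traces are of the form
$$t_j=\alpha\exp(j\lambda)+\beta\exp(-j\lambda).$$
Seen from $q$, both $a^2$ and $b^2$ tend to $-I$. So $\delta\to I$ and $\tr(\delta)>2$. Formula \eqref{eq:fricke} gives $\tr(\delta)-2=4\alpha\beta\sinh^2\lambda$. Thus $\alpha\beta>0$, and $|t_j|$ attains its minimum at some index $j$. By \eqref{eq:small},
$$|t_{j\pm1}|\leq2|t_j|\cosh\lambda\leq2|t_0|\cosh d\longrightarrow0 .$$
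So the two systems
$$\gamma^\pm=(\gamma\setminus\{a,b\})\cup\{a_j,a_{j\pm1}\}$$
are elliptic, with orientable complements.

We check that their cone structures form minimizing sequences. The elements $a_j$ and $a_{j\pm1}$ are almost half-turns, and their quotient is $e^{\pm1}$. So the distance $d'$ between their fixed points satisfies $\cosh d'\leq2\cosh\lambda$. Hence $a_j^2$ moves the fixed point of $a_{j\pm1}$ by $o(1)$. By coning, we map the three-holed sphere with area $o(1)$, so that its boundary $\delta$ has length $o(1)$. We join this loop to the original boundary loop of $B$ through the axis of $\delta$, again with area $o(1)$. This gives $A(\gamma^\pm)\to A(\gamma_0)$.

Since $A(\gamma_0)>0$, the signed areas show that both structures induce the original orientation on $M_1$. Apply $(*)$ to the complement in $B$ of a neighborhood of $a_j$. It shows that the two structures induce opposite orientations near $a_j$. So $a_j$ is the folded point in one of them, say $\gamma^+$, and $a_{j+1}$ is then straight. By \eqref{eq:key} and \eqref{eq:trace}, $|t_j|\geq|t_{j+1}|$. Equality is excluded by (T2). This contradicts the choice of $j$.
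\end{proof}

\subsection{Proof of Theorem \ref{thm:main} (2)}
Let $W$ be a wandering set. By Proposition \ref{prop:tame}, almost every $\rho\in W$ is tame. Proposition \ref{prop:straight} with $\gamma_0=\emptyset$ gives a cone structure all of whose points are straight. So $\rho$ is the holonomy of a blown-up cone surface with angles less than $2\pi$.

By Lemma \ref{lem:lift}, such a representation lies in $\X_0$. Hence every wandering subset of $\X_1$ is null. A non-empty open set with a properly discontinuous action contains a wandering set of positive measure, so there is no such open set in $\X_1$. \qed

\end{document}
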